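\documentclass[aps,prl,reprint,twocolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\kB}{k_{\mathrm{B}}}
\newcommand{\Eop}{E_{\mathrm{op}}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\seff}{\sigma_{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Optical Bounds on Polaron Mobility\\ in Disordered Molecular Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The polaron absorption band at zero energy gives the mean hop rate and hence a ceiling on the mobility. We show that for Gaussian disorder this ceiling is exponentially too high, and lower it using the same band. The new ceiling is explicit, is strictly lower at every temperature, and allows quantum vibrations and spatial correlations. For Marcus rates we prove matching floors in every dimension $d\ge2$. The bounds fix the coefficient $C$ in $\mu\propto\exp[-C(\sigma/\kB T)^2]$ exactly at weak disorder and prove $C\to1/2$ at low temperature, even for dipolar correlations. For independent site energies, Gaussian or not, the band centroid gives $\ln\mu=-\int_0^\beta\Eop\,d\beta'+O(\beta)$, where $\beta=1/\kB T$.
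\end{abstract}

\maketitle

Charge moves through eumelanin and other amorphous molecular solids against two obstacles, a spread $\sigma$ of site energies and a reorganization energy $\lambda$. Conductivity data entangle both with the carrier density, which in eumelanin depends on hydration~\cite{Mostert}. Hunt recently showed that spectroscopy offers a way around this~\cite{Hunt}. The polaron band at zero energy measures the mean hop rate, so Wiener's arithmetic-mean bound becomes an optical ceiling on the mobility. The accompanying floor is the one-dimensional result~\cite{SekiTachiya}, which vanishes below a bottleneck temperature $T^*$.

These bounds are far apart. Write the diffusion coefficient as $D=D_0\exp[-C(\sigma/\kB T)^2]$, with $D_0$ the ordered value. For uncorrelated Gaussian energies the ceiling corresponds to $C\simeq1/4$, while simulations give $0.50$ in two dimensions and $0.42$ in three~\cite{SekiWojcik,Hunt}. Percolation scaling~\cite{AHL,Cottaar} and effective-medium theory~\cite{SekiWojcik} predict $1/2$, which duality makes exact for continuum diffusion in two dimensions~\cite{DDH97}. For correlated three-dimensional landscapes, renormalization gives $1/3$~\cite{RG} and simulations of dipolar disorder give $0.36$~\cite{Novikov}. The percolation picture has been proved as a strong-disorder limit in other models~\cite{CPA}, but a limit supplies no ceiling at a given temperature. Hashin--Shtrikman bounds~\cite{Camboni} do not help, because the conductances are unbounded.

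Here we narrow the gap with three results. (i) For Gaussian disorder the optical ceiling can be multiplied by an explicit factor that is always below one and is exponentially small in $(\sigma/\kB T)^2$. For uncorrelated energies the band centroid alone determines this factor. (ii) For Marcus rates, new floors match the new ceiling at leading order for both weak and strong disorder. This determines $C$ in both limits, including for long-range correlations. (iii) For independent non-Gaussian energies, the centroid still determines the leading low-temperature mobility. A counterexample shows that some assumption on the spatial statistics is needed for any exponential improvement.

\textit{Model.} One carrier hops between nearest neighbors of a hypercubic lattice with spacing $a$ in dimension $d\ge2$. For a bond $b=(i,j)$ let $s_b=(\eps_i+\eps_j)/2$ and $\Delta_b=\eps_j-\eps_i$. The golden-rule rates $w_{ij}$ define symmetric conductances
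\begin{equation}
g_b=e^{-\beta\eps_i}w_{ij}=e^{-\beta s_b}G(\Delta_b).
\label{eq:g}
\end{equation}
For coupling $J$ and harmonic modes with frequencies $\Omega_n$ and Huang--Rhys factors $S_n$, small-polaron theory~\cite{Holstein} gives
\begin{align}
G(\Delta)&=\frac{|J|^2}{\hbar}\int_{-\infty}^{\infty}dt\,e^{-\Phi(t)}\cos(t\Delta),\nonumber\\
\Phi(t)&=\sum_nS_n\frac{\cosh(\beta\hbar\Omega_n/2)-\cos(\hbar\Omega_nt)}{\sinh(\beta\hbar\Omega_n/2)}.
\label{eq:G}
\end{align}
We assume that some of the modes are classical, so that $G$ is bounded and positive. If all are, we have Marcus rates,
\begin{equation}
G(\Delta)=\nu\,e^{-\beta\lambda/4-\beta\Delta^2/4\lambda},\qquad
\nu=\frac{|J|^2}{\hbar}\sqrt{\frac{\pi\beta}{\lambda}} .
\label{eq:Marcus}
\end{equation}
In that case we write $k_M(\lambda)=G(0)$ and $D_0=a^2k_M(\lambda)$.

The mobility is $\mu=e\beta D$, where~\cite{HausKehr}
\begin{equation}
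D=a^2\seff/Z(\beta),\qquad Z(\beta)=\avg{e^{-\beta\eps}} .
\label{eq:D}
\end{equation}
The effective conductance obeys the Dirichlet and Thomson principles,
\begin{align}
\seff&=\inf_\phi\sum_{\alpha=1}^d\avg{g_\alpha(\delta_{\alpha1}+\nabla_\alpha\phi)^2},\nonumber\\
\seff^{-1}&\le\sum_{\alpha=1}^d\avg{j_\alpha^2/g_\alpha}.
\label{eq:var}
\end{align}
Here $\alpha$ labels bond directions, $\phi$ is a stationary field, and $j$ is any stationary divergence-free current with mean $\delta_{\alpha1}$. Let $\Sigma_L$ be the conductance between opposite faces of a box of side $L$. For stationary, ergodic, aperiodic, positive conductances with finite mean and hypercubic symmetry, $L^{2-d}\Sigma_L\to\seff$ almost surely~\cite{Faggionato}.

We also use Duffin's extremal-length inequalities~\cite{Duffin}. Give the bonds weights $\ell_b\ge0$. Let $M_{\rm p}$ be the least total weight of a path joining the two faces, and $M_{\rm c}$ the least total weight of a cut separating them. Then
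\begin{equation}
\frac{M_{\rm c}^2}{\sum_b\ell_b^2/g_b}\le\Sigma_L\le\frac{\sum_bg_b\ell_b^2}{M_{\rm p}^2}.
\label{eq:Duffin}
\end{equation}
For the upper bound, the trial potential is the $\ell$-distance from one face, divided by $M_{\rm p}$ and capped at one. For the lower bound, the max-flow min-cut theorem supplies a unit trial current with $|j_b|\le\ell_b/M_{\rm c}$. Estimating conductances from random paths and cuts follows Ref.~\cite{GK}.

Until Theorem 3, the energies form a centered stationary Gaussian field with a power spectrum $P(k)$ of hypercubic symmetry. Such a field is ergodic. Let $\int_k$ denote the Brillouin-zone average and $q_\alpha=2\sin(k_\alpha/2)$, so that $\sigma^2=\int_kP$. With nearest-neighbor correlation $c$, the variables $s_b$ and $\Delta_b$ are independent, with variances $\sigma_s^2=(1+c)\sigma^2/2$ and $2(1-c)\sigma^2$. We define
\begin{equation}
K=\int_kP\,\frac{\sin^2k_1}{|q|^2},\qquad
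\sigma_\chi^2=\int_{k:\,P\le\chi}P\cos^2\frac{k_1}{2}.
\label{eq:K}
\end{equation}
Since $\sin k_1=q_1\cos(k_1/2)$, we have $0<K<\sigma_s^2$. The free parameter $\chi$ handles long-range correlations. It splits the field into independent parts, $\eps=\eps'+\eps''$, where $\eps'$ contains the Fourier modes with $P\le\chi$. Every covariance matrix of $\eps'$ has norm at most $\chi$, and its bond average $s_b'$ has variance $\sigma_\chi^2$. If $P$ is bounded, one may take $\chi=\sup P$ and $\eps'=\eps$.

\textit{Polaron band.} We take the following facts from Ref.~\cite{Hunt}. The reduced band $\calA(E)$ is the Franck--Condon density for transfer from $i$ to $j$, averaged with weight $e^{-\beta\eps_i}/Z$. The choice $\phi=0$ in Eq.~\eqref{eq:var} gives the ceiling
\begin{equation}
D\le D_+\equiv\frac{a^2\avg{g}}{Z}=\frac{2\pi a^2}{\hbar}|J|^2\calA(0).
\label{eq:old}
\end{equation}
For Gaussian disorder the centroid of the band is
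\begin{equation}
\Eop=E_\infty+(1-c)\beta\sigma^2,
\label{eq:Eop}
\end{equation}
where the intercept $E_\infty$ is the total reorganization energy. For Marcus rates $E_\infty=\lambda$ and $D_+=a^2k_M(\Eop)$.

At low temperature $\avg{g}$ is dominated by rare pairs of adjacent deep sites. A carrier shuttles within such a pair many times without getting anywhere. Transport requires a path across the sample, and there are too few paths for any of them to be deep throughout. The next theorem makes this quantitative. We write $z_+=\max(z,0)$, $\xi_d=\sqrt{2\ln(2d-1)}$ and $p_d=\max\{1,(d-1)/2\}$, so that $p_2=p_3=1$.

\textit{Theorem 1.} For Gaussian disorder, the rates of Eq.~\eqref{eq:G}, every temperature and every $\chi$ with $\sigma_\chi>0$,
\begin{align}
D&\le D_+\min\Bigl\{\frac{1}{1+\beta^2K},\;p_d\,e^{-y^2/2}\Bigr\},\nonumber\\
y&=\bigl(\beta\sigma_\chi-\xi_d\sqrt\chi/\sigma_\chi\bigr)_+ .
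\label{eq:ceiling}
\end{align}

\textit{Proof.} For the first factor we use a trial field linear in the energies, in the spirit of Beran~\cite{Beran}. Split the bond field $V_\alpha=\delta_{\alpha1}s_\alpha$ into a gradient part $V^\parallel$ and a divergence-free part $V^\perp$. With Fourier phases referred to bond midpoints, $s_\alpha(k)=\cos(k_\alpha/2)\eps(k)$ and $V_\alpha^\parallel(k)=q_\alpha\sin k_1\,\eps(k)/|q|^2$. Reflection symmetry then gives
\begin{equation}
\sum_\alpha\avg{(V_\alpha^\parallel)^2}=K,\qquad
\avg{V_\alpha^\parallel s_\alpha}=K\delta_{\alpha1}.
\label{eq:V}
\end{equation}
The same identities hold for $V^\perp$ with $K$ replaced by $K'=\sigma_s^2-K$. The field $V^\parallel$ is a mean-square limit of gradients of finite linear combinations of the $\eps_i$. It is admissible in Eq.~\eqref{eq:var}, because Gaussian variables then also converge in fourth mean and $\avg{g^2}<\infty$.

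Any centered variable $Y$ that is linear in the energies is a sum of three independent terms: a multiple of $s_b$, a multiple of $\Delta_b$, and a remainder. They stay independent under the weight $g_b/\avg{g}$. This weight shifts $s_b$ by $-\beta\sigma_s^2$ and leaves $\Delta_b$ symmetric. It does not increase the variance $v_0$ of $\Delta_b$, because $G$ is a positive mixture of cosines and
\[
\avg{\Delta^2\cos t\Delta}=(v_0-v_0^2t^2)e^{-v_0t^2/2}\le v_0\avg{\cos t\Delta}.
\]
Under the weight, $Y$ therefore has mean $-\beta\avg{Ys_b}$ and variance at most $\avg{Y^2}$. Taking $\nabla\phi=\eta V^\parallel$ gives
\[
\seff/\avg{g}\le(1-\eta\beta K)^2+\eta^2K .
\]
The minimum over $\eta$ is $1/(1+\beta^2K)$.

For the second factor we may assume $y>0$. Choose $m>\xi_d\sqrt\chi$ such that $y_m=\beta\sigma_\chi-m/\sigma_\chi>0$. Along a self-avoiding path of $n$ bonds, $\sum_bs_b'$ is Gaussian with variance at most $n\chi$, so
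\begin{equation}
\Pr\Bigl[\sum_b(s_b'+m)<0\Bigr]\le e^{-nm^2/2\chi}.
\label{eq:path}
\end{equation}
There are $O(L^{d-1}(2d-1)^n)$ such paths joining the faces, and all have $n\ge L$. Since $m^2/2\chi>\ln(2d-1)$, the probabilities are summable over paths and over $L$. By the Borel--Cantelli lemma, almost surely $\sum_b(s_b'+m)\ge0$ on every crossing path once $L$ is large.

Now put $X_b=y_m(s_b'+m)/2\sigma_\chi$. Choose $\ell_b=(1+X_b)_+$ on bonds along direction 1, and $\ell_b=(X_b)_+$ on all others. A crossing path has at least $L$ bonds along direction 1 and $\sum_bX_b\ge0$, so $M_{\rm p}\ge L$. Equation~\eqref{eq:Duffin} and the ergodic theorem give
\begin{align}
\seff&\le\avg{g\,h_d(X)},\nonumber\\
h_d(X)&=(1+X)_+^2+(d-1)X_+^2 .
\label{eq:h}
\end{align}
The pair $(s_b,s_b')$ is independent of $\Delta_b$, and $\avg{s_bs_b'}=\sigma_\chi^2$. Under the weight $g/\avg{g}$, $X$ is thus Gaussian with mean $-y_m^2/2$ and variance $y_m^2/4$. Let $X_0$ be a centered Gaussian with the same variance. Comparing the two densities gives
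\begin{equation}
\seff\le\avg{g}\,e^{-y_m^2/2}\avg{h_d(X_0)e^{-2X_0}}.
\label{eq:shift}
\end{equation}
We have $h_d\le p_dh_3$. The function $H(z)=h_3(z)e^{-2z}+h_3(-z)e^{2z}$ satisfies $H(0)=2$ and, for $z\ge0$,
\[
H'(z)=2z\bigl[(1-3z)e^{-2z}-(1-z)_+e^{2z}\bigr]\le0 .
\]
Since $X_0$ is symmetric, the last average in Eq.~\eqref{eq:shift} is at most $p_d$. Letting $m\downarrow\xi_d\sqrt\chi$ gives Eq.~\eqref{eq:ceiling}. $\square$

For uncorrelated energies, $P=\chi=\sigma^2$ and $\sigma_\chi^2=\sigma^2/2$. Also $K=\kappa_d\sigma^2$, where $4\kappa_d=2\int_k(1-\cos2k_1)/|q|^2$ is the resistance between sites two steps apart along an axis in a lattice of unit resistors. Its known values~\cite{Cserti} give $\kappa_2=1/2-1/\pi$ and $\kappa_3=0.1049$. In two and three dimensions the theorem becomes
\begin{align}
D&\le\frac{2\pi a^2}{\hbar}|J|^2\calA(0)\,
\min\Bigl\{\frac{1}{1+\kappa_dx^2},\,e^{-(x/2-\xi_d)_+^2}\Bigr\},\nonumber\\
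x^2&=(\Eop-E_\infty)/\kB T,
\label{eq:optical}
\end{align}
with $\xi_2=1.482$ and $\xi_3=1.794$. The new factor depends only on the measured centroid and its intercept, whatever the vibrational spectrum. For Marcus rates and $x>2\xi_d$, the second bound has the exponent
\begin{equation}
-\frac{2\Eop-\lambda}{4\kB T}+\xi_dx-\xi_d^2
\end{equation}
in place of $-\Eop/4\kB T$. The disorder part of the centroid thus counts twice. The onset at $x=2\xi_d$ has the same origin as freezing in the random-energy model~\cite{Derrida}, although here it is a feature of the bound and implies no transition in $D$. For correlated disorder the shape of $P$ must be supplied, and Eq.~\eqref{eq:Eop} fixes its amplitude.

\textit{Bottleneck temperature.} For Marcus rates, $\avg{g^{-1}}$ diverges at and below $\kB T^*=(1-c)\sigma^2/\lambda$. Above $T^*$ the floor of Ref.~\cite{Hunt} is
\[
D_-=\frac{a^2}{Z\avg{g^{-1}}}=D_0\,e^{-(3+c)\beta^2\sigma^2/4}\sqrt{1-T^*/T},
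\]
and below $T^*$ it is zero. We improve it on both sides. Let $r$ and $v$ be the variances of $\eps_i''$ and $\Delta_b''$,
\[
r=\int_{k:\,P>\chi}P,\qquad v=\frac1d\int_{k:\,P>\chi}P|q|^2,
\]
and put $u=\sigma+3\sqrt\chi$.

\textit{Theorem 2.} For Gaussian disorder, Marcus rates and $T>T^*$,
\begin{equation}
D\ge D_-\bigl[1+(1-T^*/T)\beta^2K'\bigr].
\label{eq:floor1}
\end{equation}
At every temperature, and for every $\chi>0$ with $\beta v<\lambda$,
\begin{align}
D\ge{}&\frac{a^2\nu}{8}\sqrt{1-\beta v/\lambda}\nonumber\\
&\times\exp\Bigl[-\frac{\beta^2(\sigma^2+r)}{2}-\frac{\beta(\lambda+4u)^2}{4\lambda}\Bigr].
\label{eq:floor2}
\end{align}
Since $v\to0$ as $\chi\to\infty$, $D$ is positive at all $T>0$.

\textit{Proof.} The weight $g^{-1}/\avg{g^{-1}}$ shifts $s_b$ by $+\beta\sigma_s^2$ and multiplies the variance of $\Delta_b$ by $(1-T^*/T)^{-1}$. Inserting $j_\alpha=\delta_{\alpha1}-\eta V_\alpha^\perp$ in Eq.~\eqref{eq:var} and decomposing as before gives
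\[
\frac{\seff^{-1}}{\avg{g^{-1}}}\le(1-\eta\beta K')^2+\frac{\eta^2K'}{1-T^*/T}.
\]
Minimizing over $\eta$ proves Eq.~\eqref{eq:floor1}.

For Eq.~\eqref{eq:floor2}, slice the box into $L^{d-2}$ planes spanned by directions 1 and 2. In each plane, every cut contains the $n\ge L$ bonds crossed by some self-avoiding path on the dual lattice. There are $O(L^{d-1}3^n)$ such paths in all. For one of them let $Q=\sum_b(\eps_i'^2+\eps_j'^2)/2$, summed over the crossed bonds. Each site belongs to at most four of these bonds. Hence $\sqrt Q$, written as a function of independent standard Gaussians, has Lipschitz constant at most $\sqrt{2\chi}$. Its mean is at most $\sigma\sqrt n$. A function with Lipschitz constant $\Lambda$ exceeds its mean by $z$ with probability at most $e^{-z^2/2\Lambda^2}$~\cite{BLM}, so
\[
\Pr[Q>nu^2]\le e^{-9n/4}.
\]
Because $3e^{-9/4}<1$, almost surely $Q\le nu^2$ on all these paths once $L$ is large.

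Call a bond good if $\eps_i'^2+\eps_j'^2\le4u^2$. At least half the bonds crossed by each dual path are then good. Set $\ell_b=1$ on good bonds within the planes and $\ell_b=0$ elsewhere. Then $M_{\rm c}\ge L^{d-1}/2$, and Eq.~\eqref{eq:Duffin} gives
\begin{equation}
\seff^{-1}\le8\avg{g^{-1}\mathbf 1_{\rm good}}.
\label{eq:good}
\end{equation}
On a good bond $s'\le2u$ and $\Delta^2\le2\Delta'^2+2\Delta''^2\le16u^2+2\Delta''^2$. The variables $s''$ and $\Delta''$ are independent, and $\avg{s''^2}\le r$. Therefore
\begin{align*}
\nu\avg{g^{-1}\mathbf 1_{\rm good}}
&\le e^{\beta(\lambda+4u)^2/4\lambda}\avg{e^{\beta s''}}\avg{e^{\beta\Delta''^2/2\lambda}}\\
&\le\frac{e^{\beta(\lambda+4u)^2/4\lambda+\beta^2r/2}}{\sqrt{1-\beta v/\lambda}} .
\end{align*}
With $Z=e^{\beta^2\sigma^2/2}$, this proves Eq.~\eqref{eq:floor2}. $\square$

\textit{Disorder coefficient.} For Marcus rates the two theorems determine $C=-\ln(D/D_0)/\beta^2\sigma^2$ in both limits. First let $\sigma\to0$ at fixed $T$, $\lambda$ and $P/\sigma^2$. Relative to $D_0$, the logarithms of $D_+/(1+\beta^2K)$ and of Eq.~\eqref{eq:floor1} both equal $-T^*/2T-(1-c)\beta^2\sigma^2/4-\beta^2K+O(\sigma^4)$. Hence
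\begin{equation}
\lim_{\sigma\to0}C=(1-c)\Bigl(\frac14+\frac{\kB T}{2\lambda}\Bigr)+\frac{K}{\sigma^2}.
\label{eq:weak}
\end{equation}
For uncorrelated energies and $\lambda=10\,\kB T$ this is $0.482$ in $d=2$ and $0.405$ in $d=3$, close to the values $0.50$ and $0.42$ fitted at moderate disorder. Table~\ref{tab} compares the bounds with the published network solutions.

\begin{table}[t]
\caption{$\ln(D/D_0)$ for $d=3$, uncorrelated energies and $\lambda=10\,\kB T$. The bounds are evaluated from their closed forms. The network values are quoted from Fig.~1(a) of Ref.~\cite{Hunt}, where the stated errors are below $0.01$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\sigma/\kB T$ & 0.5 & 1 & 2 & 2.8\\
\hline
Previous ceiling $D_+$ & $-0.075$ & $-0.298$ & $-1.168$ & $-2.249$\\
Ceiling, Eq.~\eqref{eq:optical} & $-0.101$ & $-0.397$ & $-1.519$ & $-2.850$\\
Network~\cite{Hunt} & $-0.102$ & $-0.409$ & $-1.652$ & $-3.316$\\
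Floor, Eq.~\eqref{eq:floor1} & $-0.108$ & $-0.498$ & $-2.589$ & $-6.134$\\
Previous floor $D_-$ & $-0.200$ & $-0.803$ & $-3.255$ & $-6.646$
\end{tabular}
\end{ruledtabular}
\end{table}

Next let $T\to0$ at fixed $\lambda$ and $P$. If $P$ is bounded, the choice $\chi=\sup P$ gives $\sigma_\chi=\sigma_s$ and $r=v=0$. Equations~\eqref{eq:ceiling} and \eqref{eq:floor2} then show that $\ln D=-\beta^2\sigma^2/2+O(\beta)$. More generally,
\begin{equation}
\lim_{T\to0}C=\frac12\qquad\text{whenever}\quad\int_kP^2|q|^2<\infty .
\label{eq:half}
\end{equation}
To prove this, note that $D_+\le D_0e^{\beta^2(\sigma_s^2-\sigma^2)/2}$. At fixed $\chi$, Eq.~\eqref{eq:ceiling} gives $\liminf C\ge1/2-(\sigma_s^2-\sigma_\chi^2)/2\sigma^2$, and the last term vanishes as $\chi\to\infty$. For the other direction, the hypothesis implies that $\chi v\le\int_{k:\,P>\chi}P^2|q|^2\to0$ as $\chi\to\infty$. Choose $\chi=\delta\beta\lambda\sigma^2$ with fixed $\delta>0$. Then $\beta v\to0$ and $r\to0$, and Eq.~\eqref{eq:floor2} gives $\limsup C\le1/2+36\delta$. Since $\delta$ is arbitrary, Eq.~\eqref{eq:half} follows.

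The condition covers three-dimensional dipolar disorder, for which $P\propto k^{-2}$ at small $k$. Values such as $1/3$ or $0.36$ therefore cannot persist to low temperature in this model. The leading exponent of Theorem 1 is optimal, whereas $D_+$ exceeds the true $D$ by the factor $\exp[(1+c)\beta^2\sigma^2/4+o(\beta^2)]$.

\textit{Non-Gaussian disorder and robustness.} Let the energies now be independent, with a common nondegenerate law of zero mean such that $Z(\theta)<\infty$ for all $\theta>0$. For Marcus rates the transition from $i$ to $j$ has mean energy $\lambda+\eps_j-\eps_i$. Its thermal average is $\Eop=\lambda+d\ln Z/d\beta$. The centroid thus measures the partition function,
\begin{equation}
\ln Z(\beta)=\int_0^\beta[\Eop(\beta')-\lambda]\,d\beta' .
\label{eq:Z}
\end{equation}

\textit{Theorem 3.} Under these assumptions, for every $\theta>0$,
\begin{equation}
D\le(d-1)\,D_0\,\frac{[(2d-1)Z(\theta)]^{\beta/\theta}}{Z(\beta)} .
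\label{eq:general}
\end{equation}
Moreover, as $\beta\to\infty$,
\begin{equation}
\ln D=-\int_0^\beta\Eop(\beta')\,d\beta'+O(\beta).
\label{eq:law}
\end{equation}

\textit{Proof.} On a self-avoiding path of $n$ bonds, $\langle e^{-\theta\sum_bs_b}\rangle=Z(\theta)^{n-1}Z(\theta/2)^2\le Z(\theta)^n$. With $s'=s$, the right side of Eq.~\eqref{eq:path} is therefore replaced by $[e^{-\theta m}Z(\theta)]^n$. The union bound applies whenever $e^{\theta m}>(2d-1)Z(\theta)$, so Eq.~\eqref{eq:h} holds with $X=\beta(s+m)/2$. We have $g\le k_M(\lambda)e^{\beta m-2X}$. Also $h_d\le(d-1)h_2\le(d-1)e^{2X}$. Hence $\seff\le(d-1)k_M(\lambda)e^{\beta m}$, and lowering $m$ to its limit proves Eq.~\eqref{eq:general}.

For a floor, choose $u$ such that $p=\Pr[|\eps|>u]<12^{-8}$. Call a bond good if both its sites have $|\eps|\le u$. The $n$ bonds crossed by a dual path touch at most $2n$ sites. If more than half of these bonds are bad, at least $n/8$ of the sites have $|\eps|>u$, which has probability at most $4^np^{n/8}$. Since $12p^{1/8}<1$, the proof of Eq.~\eqref{eq:good} applies and gives $\seff\ge(\nu/8)e^{-\beta(\lambda+2u)^2/4\lambda}$. Together with the upper bound at fixed $\theta$, this shows $\ln\seff=O(\beta)$. Equations~\eqref{eq:D} and \eqref{eq:Z} then give Eq.~\eqref{eq:law}. $\square$

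If the density of states is unbounded below, then $\beta^{-1}\ln Z\to\infty$ and the integral is the leading term of Eq.~\eqref{eq:law}. The same spectroscopic law thus holds for all such densities of states.

Some hypothesis beyond stationarity and ergodicity is unavoidable. In $d=3$, mark the lattice lines along direction 1 with coordinates $(x_2,x_3)\equiv(0,1)$ mod 2, and the two families obtained by cyclic permutation. These lines are disjoint. On each line let the energies alternate between two independent draws from a given law, using fresh draws for every line and every unmarked site. Shift the pattern by a uniform random vector in $\{0,1\}^3$. The resulting field is stationary and ergodic. It is also cubically symmetric, because every lattice symmetry maps the pattern to one of its translates.

In this field any two neighbors have independent energies. The band is therefore identical to that of the independent model at every temperature. But $g$ is constant along each marked line, and a quarter of the rows are marked. Deleting all other bonds gives $\seff\ge\avg{g}/4$, that is, $D\ge D_+/4$. No ceiling that uses only the band and holds in the full generality of Eq.~\eqref{eq:old} can gain more than a factor of four on these bands.

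\textit{Eumelanin.} Equation~\eqref{eq:optical} needs no measurement beyond the temperature series of difference spectra proposed in Ref.~\cite{Hunt}. Take the illustrative value $\sigma=0.08$~eV used there, with uncorrelated energies in three dimensions. The ceiling drops by a factor of $2.0$ at 300~K, $5.4$ at 150~K and about $3\times10^3$ at 100~K. High-frequency stretching modes do not alter these factors, since they enter only through $\calA(0)$ and $E_\infty$. For a measured electronic conductivity, the minimum carrier density rises by the same factors. These numbers illustrate the model, and applying them to eumelanin requires first assigning its polaron band.

\textit{Outlook.} For independent site energies, the polaron band determines the leading low-temperature exponent of the mobility as well as bounding it. For correlated Gaussian disorder it does so once $c$ is known. The term of order $\beta$ in $\ln D$, which percolation theory associates with a critical energy~\cite{AHL,Cottaar}, is bracketed here for bounded $P$ but not determined, and the constants in Eq.~\eqref{eq:floor2} are not optimized. The analysis assumes nonadiabatic nearest-neighbor hops with uniform coupling and a dilute, equilibrated carrier population. The last condition becomes demanding on cooling, so bounds at finite filling are the most useful next step.

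\end{document}
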